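# Sharp thresholds for Gaussian determinantal processes in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what can be learned from one realization of a Gaussian determinantal process on $\mathbb R^d$, observed in a window of volume $n$, as $d\to\infty$. There is a sharp transition at $n^{1/d}=2.0411\ldots$. Below it, the process is indistinguishable from a Poisson process. Above it, for ball windows and near isotropy, a kernelised sample covariance matrix is asymptotically sufficient, and the model is equivalent in Le Cam's sense to a deformed GOE matrix. We deduce the exact threshold for detecting a spike and the minimax estimation error with its sharp constant. This answers questions of Ghosh and Rigollet.

## 1. Introduction

Let $\mathcal S$ be the set of positive definite $d\times d$ matrices of determinant one. The *Gaussian determinantal process* (GDP) with parameter $S\in\mathcal S$ has correlation functions $\det[K_S(x_i-x_j)]$, where
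$$K_S(z)=e^{-\pi z^\top S^{-1}z},\qquad \widehat K_S(\xi)=e^{-\pi\xi^\top S\xi}.$$
We observe its restriction $X$ to a bounded Borel set $W$ of volume $n>0$. Write $P_S$ for the law of $X$. The expected number of points is $n$.

### Previous results

Ghosh and Rigollet [GR] introduced this model, with scattering matrix $S/2\pi$. For a ball $W$, they estimated $S$ by a truncated sample covariance matrix and proved the Frobenius error bound
$$d^2(C\sqrt{\log n})^{d+1}/\sqrt n .$$
They also showed that a spike of this strength $\lambda$ can be detected in the model
$$S_{\lambda,u}=(1+\lambda)uu^\top+(1+\lambda)^{-1/(d-1)}(I-uu^\top),\qquad |u|=1.$$
They asked for the optimal dependence on $d$, the spectral behaviour of their matrix, and a sharp detection threshold.

Ghosh, Mukherjee and Talukdar [GMT] took a first step by finding the bulk spectrum of truncated and kernelised covariance matrices for i.i.d. data. The sequel [DGMT] treats Gaussian mixtures. Neither treats determinantal data. Inference for stationary determinantal processes in fixed dimension is studied in [BL, PL], and the weakening of repulsion in high dimension in [TSZ, BO]. I know of no earlier improvement of the bound in [GR], and of no information-theoretic lower bound or limiting spectrum for the GDP.

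### New results

All limits are as $d\to\infty$, and $\|\cdot\|$ is the Frobenius norm. Inside $\iint=\iint_{W^2}dx\,dy$ we write $z=x-y$. Let Poi be the unit-rate Poisson process on $W$, and put
$$\kappa=\Big(\min_{s>0}\Big[\frac{4e^{s-1}}s+\frac{es}{16}\Big]\Big)^{1/2}=2.0411\ldots$$

**Theorem 1 (sample size threshold).** Fix $\varepsilon\in(0,1)$. If $n\le(\kappa-\varepsilon)^d$, then $d_{TV}(P_S,\mathrm{Poi})\to0$, uniformly over all $S\in\mathcal S$ and all $W$. If $W$ is a ball and $n\ge(\kappa+\varepsilon)^d$, then $d_{TV}(P_I,\mathrm{Poi})\to1$.

In Theorems 2–4, $W$ is a centred ball of radius $R$ with $n\ge(\kappa+\varepsilon)^d$. No upper bound on $n$ is imposed.

For an even function $h$, define the compensated pair sum
$$J(h)=\sum_{x\ne y\in X}h(x-y)-2\sum_{x\in X}\int_Wh(x-y)\,dy+\iint h .$$
For radial weights $w,w'$, set
$$[w,w']=\frac{4\pi^2}{d(d+2)}\iint|z|^4ww',\qquad w_*(z)=e^{-2\pi|z|^2},\qquad \mathcal I=[w_*,w_*],$$
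$$T_w=-\frac{\pi}{\sqrt{[w,w]}}\;J\Big(w(z)\big(zz^\top-\tfrac{|z|^2}dI\big)\Big),\qquad \rho_w=\frac{[w,w_*]}{\sqrt{[w,w]\,\mathcal I}},\qquad T=T_{w_*}.$$
Thus $T_w$ is a multiple of the traceless part of the kernelised covariance matrix of [GMT], with an edge correction. If $R/d\to\infty$, then $\mathcal I\sim n2^{-d}/16$.

Let $\mathbb V$ be the space of traceless symmetric matrices. Let $G$ be a standard Gaussian vector in $\mathbb V$, that is, a traceless GOE matrix. For $H\in\mathbb V$, write $P^H=P_{\exp(H/\sqrt{\mathcal I})}$.

**Theorem 2 (equivalence with the deformed GOE).** Fix an integer $a\ge2$. The following hold uniformly over $\|H\|\le d^a$.

(a) Suppose $0\le w\le w_*$ and $[w,w]\ge d^{-a}\mathcal I$. Under $P^H$ there is a coupling in which $\|T_w-\rho_wH-G\|\le d^{-a}$ with probability tending to one.

(b) There are Markov kernels, not depending on $H$, that carry $P^H$ to the law of $H+G$, and the law of $H+G$ to $P^H$, with total variation error $o(1)$. The first kernel uses $X$ only through $T$.

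**Theorem 3 (sharp spike threshold).** Put
$$\lambda_c=\sqrt{d/(2\mathcal I)},\qquad\text{so that}\quad\lambda_c\sim\sqrt{8d\,2^d/n}\quad\text{if }R/d\to\infty .$$
Suppose $\lambda/\lambda_c\to\theta\in(0,\infty)$.

(a) Under $P_{S_{\lambda,u}}$, the following limits hold in probability. The spectral distribution of $\sqrt{2/d}\,T$ tends to the semicircle law on $[-2,2]$. Its top eigenvalue tends to $2$ if $\theta\le1$, and to $\theta+1/\theta$ if $\theta>1$. Its top eigenvector $\hat u$ satisfies $\langle\hat u,u\rangle^2\to(1-\theta^{-2})_+$.

(b) Every unit-vector estimator $\tilde u(X)$ satisfies $\inf_uE\langle\tilde u,u\rangle^2\le(1-\theta^{-2})_++o(1)$.

(c) With the infimum over all randomized tests,
$$\inf_\psi\Big[P_I(\psi=1)+\sup_uP_{S_{\lambda,u}}(\psi=0)\Big]\to\begin{cases}\operatorname{erfc}\big(\tfrac14\sqrt{-\log(1-\theta^2)-\theta^2}\big),&\theta<1,\\0,&\theta\ge1.\end{cases}$$

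**Theorem 4 (sharp minimax error).** Suppose $R/d\to\infty$. Fix $b>1$, and let $\mathcal S_b$ consist of the $S\in\mathcal S$ with spectrum in $[1/b,b]$. Put
$$\ell(\hat S,S)=\|S^{-1/2}\hat SS^{-1/2}-I\|,\qquad\Delta=d\sqrt{8\cdot2^d/n}.$$
An explicit estimator satisfies $\ell(\hat S,S)/\Delta\to1$ in probability, uniformly on $\mathcal S_b$. For every $\epsilon>0$,
$$\inf_{\hat S}\sup_{S\in\mathcal S_b}P_S\big(\ell(\hat S,S)\ge(1-\epsilon)\Delta\big)\to1.$$

Theorem 2(a) also covers hard truncation. Take $w=e^{-d/4}\mathbf 1\{|z|^2\le d/8\pi\}$ and $R/d\to\infty$. Laplace's method gives $[w,w]/\mathcal I\sim(\pi d)^{-1/2}$ and $\rho_w^2\sim4(\pi d)^{-1/2}$. This truncated covariance matrix therefore has a semicircular bulk, but develops an outlier only at $\frac12(\pi d)^{1/4}\lambda_c$.

The main step is Proposition 9, which shows that the log-likelihood is a pair sum up to a remainder of negligible variance. Pairs carry information of order $n4^{-d/2}$, while everything else carries at most $Cd^2n6^{-d/2}$.

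Throughout, $d$ is sufficiently large. The constants $C,\gamma>0$ do not depend on $d,n,W,S$, but may depend on fixed parameters such as $\varepsilon,a,b$. We do not optimize them. By Hadamard's inequality, all correlation functions of every $P_S$ are at most $1$.

## 2. Tools

### Diagrams

A *diagram* is a finite connected multigraph without loops in which every degree is even.

**Lemma 5.** Consider a diagram with $m\ge2$ edges. Give each edge an exponent $\theta_e\in\{1,1-1/d\}$, with at most $k$ exponents different from $1$. Integrating every vertex over $W$,
$$\int\prod_{e=uv}K_S(x_u-x_v)^{\theta_e}\le2^k\,n\,m^{-d/2}.$$

*Proof.* Fix one vertex and integrate the others over $\mathbb R^d$. Since $\det S=1$, the matrix-tree theorem shows that this Gaussian integral equals
$$\Big(\sum_{\text{spanning trees }\tau}\ \prod_{e\in\tau}\theta_e\Big)^{-d/2}.$$
As $(1-1/d)^{-d/2}\le2$, it suffices to find $m$ spanning trees.

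A diagram has no bridge, so it is built from a cycle by adding ears. A cycle has as many spanning trees as edges. An ear with one edge adds at least one tree. An ear with $l\ge2$ edges multiplies the number of trees by at least $l$, and $lm\ge l+m$. ∎

**Lemma 6.** Let $h$ be even and complex-valued, with $|h|\le K_S^{2-2/d}$. Under $P_S$ we have $EJ(h)=-\iint hK_S^2$, and the cumulants satisfy
$$\Big|\operatorname{cum}_2J(h)-2\iint h^2\Big|\le Cn6^{-d/2},\qquad|\operatorname{cum}_kJ(h)|\le(4k)^{4k}n6^{-d/2}\quad(k\ge3).$$

*Proof.* The pair correlation is $1-K_S^2$, which gives the mean.

To compute a $k$th moment, choose one of the three terms of $J$ in each factor. Partition the summation variables according to their coincidences, and expand the correlation determinant over permutations. Each resulting integral factorizes over its connected components, so the cumulant is the sum of the connected terms. The absolute values of their coefficients sum to at most $4^k(2k)^{4k}$.

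Draw each $h$ as two parallel edges of exponent $1-1/d$, and each nontrivial permutation cycle as a cycle of $K_S$-edges. Every connected term is then bounded by a diagram integral. For $k\ge3$ there are at least six edges, so Lemma 5 gives the bound. For $k=2$, the terms with trivial permutation sum to the Poisson value $2\iint h^2$, and all other terms have at least six edges. ∎

### Geometry of the ball

For a ball $W$, put $v(z)=|W\cap(W+z)|$ and $N=\iint K_I^4=\int vK_I^4\,dz$.

**Lemma 7.** If $n\le(\kappa-\varepsilon)^d$, then $N\to0$. If $n\ge(\kappa+\varepsilon)^d$, then for each fixed $C'$,
$$N\ge e^{\gamma d},\qquad n6^{-d/2}\le e^{-\gamma d}N,\qquad\iint e^{C'|z|^2/d}K_I^4\le CN,\qquad\mathcal I\asymp N.\tag{1}$$
Moreover, for $|z|\le R$,
$$1-v(z)/n\le C\sqrt d\,|z|/R,\qquad n/v(z)\le Ce^{Cd|z|^2/R^2}.\tag{2}$$

*Proof.* The lens $W\cap(W+z)$ lies in a ball of radius $(R^2-|z|^2/4)^{1/2}$. It contains a cone with that base radius and height $R-|z|/2$. Hence $v(z)/n\le(1-|z|^2/4R^2)_+^{d/2}$, and this is sharp up to $e^{o(d)}$ when $|z|/2R$ is bounded away from $1$.

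First let $n=\alpha^{d/2}$ with $\alpha$ fixed, so that $R^2\sim\alpha d/(2\pi e)$. The function $2^dK_I^4$ is the $N(0,I/8\pi)$ density. Laplace's method in $s=8\pi|z|^2/d$ gives
$$N^{2/d}\to\max_{s>0}\tfrac14se^{1-s}(\alpha-es/16).$$
This limit is below $1$ for $\alpha<\kappa^2$ and above $1$ for $\alpha>\kappa^2$. Both $N$ and $N/n$ increase with $R$. Taking $\alpha=4$ and $s=1$ shows that $N\ge n5^{-d/2}$ whenever $n\ge2^d$. This proves the first claim and the first two bounds in (1).

The region $|z|^2>d$ contributes at most $ne^{-2\pi d}$ to the integral in (1). This gives the third bound, and with it $\mathcal I\le CN$. The region $|z|^2\le d/200$ has volume at most $6^{-d/2}$, so it contributes $o(N)$ to $N$. Hence $\mathcal I\ge\gamma N$.

Finally, $v(z)/n=P(|\tau|\ge|z|/2R)$, where $\tau$ has density $C_d(1-t^2)^{(d-1)/2}$ on $[-1,1]$, with $C_d\asymp\sqrt d$. Bounding this density gives the first part of (2). Integrating it over an interval of length $d^{-1/2}$ starting at $|z|/2R$ gives the second. ∎

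If $R/d\to\infty$, then (2) gives $v/n\to1$ uniformly on $|z|^2\le d$. This yields $\mathcal I\sim n2^{-d}/16$.

### The likelihood

Let $W$ be arbitrary again, and write $K=K_S$. Define
$$L(x,y)=\sum_{k\ge1}\int_{W^{k-1}}K(x-x_1)K(x_1-x_2)\cdots K(x_{k-1}-y).$$
The $k$th term is at most $k^{-d/2}$, and it follows that $L(x,x)\le2$ and $\int_WL(x,y)^2dy\le1$.

The integral operator $K_W$ on $L^2(W)$ is compact and $\widehat K<1$ almost everywhere, so $\|K_W\|_{op}<1$. By Macchi's formula [M], the density of $P_S$ with respect to Poi is
$$p(X)=e^n\det(1-K_W)\det L_X,\qquad L_X=(L(x,y))_{x,y\in X}\succ0.$$
Put $c(x,X)=p(X\cup x)/p(X)$.

Let $\mathcal H$ be the Hilbert space of real functions with $\int|\hat f|^2/\widehat K<\infty$, with inner product
$$\mathcal E(f,g)=\int\hat f\,\overline{\hat g}\,/\widehat K-\int_Wfg .$$
We write $\mathcal E(f)=\mathcal E(f,f)$. The function $\phi_x=L(\cdot,x)$ satisfies $\phi_x=K*(\delta_x+\mathbf 1_W\phi_x)$. Therefore
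$$\mathcal E(\phi_x,g)=g(x)\quad\text{whenever }\hat g\in L^1.\tag{3}$$
In particular, $L$ is the reproducing kernel of $\mathcal H$.

Let $\Pi_X$ be the orthogonal projection onto the span of $\{\phi_y:y\in X\}$, and let $\Lambda=\int_W\phi_x\otimes\phi_x\,dx$. Then $\operatorname{tr}\Lambda^2\le n$. Since $L_X$ is a Gram matrix,
$$c(x,X)=\mathcal E(\phi_x-\Pi_X\phi_x)\le2,\qquad\frac1{c(x,X)}=\min\{\mathcal E(g):g|_X=0,\ g(x)=1\}.\tag{4}$$

We also need the following identity, whose finite-dimensional form appears in [DKM]:
$$E_S\Pi_X=\Lambda(1+\Lambda)^{-1}\preceq\Lambda.\tag{5}$$
To prove it, take $g\in\mathcal H$ and use the Fredholm expansion on $W$ with one atom added:
$$\det(1+\Lambda+g\otimes g)=\sum_k\frac1{k!}\int_{W^k}\det L_X\,\big(1+\mathcal E(g-\Pi_Xg)\big).$$
Dividing by $\det(1+\Lambda)$ gives $\mathcal E(g,(1+\Lambda)^{-1}g)=E_S\,\mathcal E(g-\Pi_Xg)$, which is (5).

### A Poincaré inequality

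For finite ground sets, the next inequality follows from the spectral gap of the down-up walk [ALOV]. We give a direct proof.

**Lemma 8.** For every real measurable $F$,
$$\operatorname{Var}_SF\le E_S\sum_{x\in X}\big(F(X)-F(X\setminus x)\big)^2=E_S\int_Wc(x,X)\big(F(X\cup x)-F(X)\big)^2dx .$$

*Proof.* The equality is Mecke's formula. By truncation and Fatou's lemma, we may assume $F$ is bounded.

First replace $K_W$ by its rank-$m$ truncation, with eigenpairs $(\lambda_j,f_j)$. On $W\sqcup\{1,\dots,m\}$, the functions $\psi_j=\sqrt{\lambda_j}f_j+\sqrt{1-\lambda_j}\,\mathbf 1_{\{j\}}$ are orthonormal. Let $\Psi=(m!)^{-1/2}\det[\psi_j(x_i)]$. Under the density $\Psi^2$, the points lying in $W$ form the truncated process.

Let $Q_i$ be the projection, in the $i$th variable, onto the orthogonal complement of the $\psi_j$. On antisymmetric functions, $\sum_iQ_i$ has nonnegative integer eigenvalues, and its kernel is spanned by $\Psi$. Let $F_i$ be $F$ evaluated with the $i$th point deleted. Then $Q_i(F_i\Psi)=0$, so
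$$\operatorname{Var}F=\|F\Psi\|_2^2-\langle F\Psi,\Psi\rangle^2\le\sum_i\|Q_i(F\Psi)\|_2^2\le\sum_i\|(F-F_i)\Psi\|_2^2 .$$
This is the claim for the truncated process.

In the Bernoulli mixture representation [HKPV, Theorem 4.5.3], the truncated process is the original one conditioned on an event of probability $\prod_{j>m}(1-\lambda_j)$. This probability tends to $1$, so we may let $m\to\infty$. ∎

## 3. The log-likelihood is a pair sum

Fix $S\in\mathcal S$ and $A\in\mathbb V$ with $\|A\|_{op}\le1$. In this section, a subscript $t$ refers to the parameter $S^{1/2}e^{tA}S^{1/2}$.

**Proposition 9.** For every window $W$ and all $|t|\le1/100$,
$$\operatorname{Var}_0\Big(\log\frac{p_t}{p_0}+\frac12J(K_t^2-K_0^2)\Big)\le Cd^2t^2\,n6^{-d/2}.$$

A volume-preserving linear change of variables reduces the proof to $S=I$. For a function $F(x,X)$, put
$$\mathbb AF=\frac1nE_0\int_WF(x,X)\,dx,\qquad\mathbb MF=\mathbb A(c_0F).$$
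Then $\mathbb M$ is a probability measure and $\mathbb M\le2\mathbb A$.

We first approximate $\log c_t$ by diagrams to arbitrary exponential accuracy. We then prove a crude smoothness bound in $t$. Interpolating between the two makes the error proportional to $t$.

### Expansion in diagrams

Give a diagram $\Gamma$ a root, and colour its other vertices black or white. Define $V_{\Gamma,t}(x,X)$ from the product $\prod_{uv}K_t(x_u-x_v)$ as follows: place the root at $x$, sum the black vertices over distinct points of $X$, and integrate the white vertices over $W$.

A *series of order $m\ge2$* is a sum $F_t=\sum_\Gamma a_\Gamma V_{\Gamma,t}$ with these properties:

- Each diagram has at least $m$ edges, and the number of black vertices is bounded.
- The coefficients do not depend on $d,W,A,t$.
- The sum of $|a_\Gamma|$ over diagrams with $k$ edges grows at most polynomially in $k$.

To multiply two diagram values, identify their roots and sum over partial matchings of their black vertices. This creates no loops. So products of series are series, and their orders add.

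Since correlation functions are at most $1$, Lemma 5 gives $\mathbb AV_{\Gamma,t}\le k^{-d/2}$ when $\Gamma$ has $k$ edges. Also $\sum_{k\ge m}k^{C-d/2}\le C'm^{-d/2}$. Thus, for a fixed series of order $m$ and a fixed integer $l\ge1$,
$$\mathbb A|F_t|^l\le C(lm)^{-d/2}.\tag{6}$$
For $i=1,2$ we have $|\partial_t^iK_t|\le3d^iK_t^{1-1/d}$. Applying Taylor's formula to each diagram, then Lemma 5 and Minkowski's inequality, gives
$$\mathbb A(F_t-F_0)^2\le Cd^2t^2(2m)^{-d/2},\qquad\mathbb A(F_t-F_0-tF')^2\le Cd^4t^4,\tag{7}$$
where $F'$ is the termwise derivative at $0$.

The leading term of the expansion will be
$$U_t^{(2)}(x,X)=\int_WK_t^2(x-y)\,dy-\sum_{y\in X}K_t^2(x-y).$$

**Lemma 10.** For each fixed $j\ge1$ there are series $U_t$ and $F_t$, each equal to $U_t^{(2)}$ plus a series of order $3$, such that
$$\mathbb A|c_t-1-U_t|\le C_jj^{-d/4},\qquad\mathbb A\min\big(|\log c_t-F_t|,1\big)\le C_jj^{-d/4}.$$

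*Proof.* Drop the subscript $t$, and let $\Lambda_X=\sum_{y\in X}\phi_y\otimes\phi_y$. Define
$$1+U=\mathcal E\big(\phi_x,(1-\Lambda_X)^{2j}\phi_x\big)=L(x,x)-\sum_{i=0}^{2j-1}L(x,X)(I-L_X)^iL(X,x).$$
Here $L(x,X)$ is the row vector $(L(x,y))_{y\in X}$.

An entry $L(y,y')$ is a sum of paths with white interior vertices. A diagonal entry $L(y,y)-1$ is a sum of cycles of length at least two. Grouping matrix indices by their coincidences therefore expresses $U$ as a series. Its two-edge terms are exactly $U^{(2)}$.

By (4),
$$1+U-c=\mathcal E\big(\phi_x,\Pi_X(1-\Lambda_X)^{2j}\phi_x\big)\ge0.$$
On its range, $\Lambda_X$ has the same eigenvalues as $L_X$. Cauchy–Schwarz for traces gives
$$\int_W(1+U-c)\,dx\le(\operatorname{tr}\Lambda^2)^{1/2}\big(\operatorname{tr}(I-L_X)^{4j}\big)^{1/2}.$$
The last trace expands in the same way, into diagrams with a black root and at least $4j$ edges. Its expectation is at most $C_jn(4j)^{-d/2}$. This proves the first bound. The argument uses only that the correlation functions of $X$ are at most $1$, so it applies to $c_t$ under $P_0$.

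Now let $F=\sum_{i=1}^j(-1)^{i-1}U^i/i$. Then
$$\min(|\log c-F|,1)\le4|c-1-U|+4^j|U|^j.$$
This follows from Taylor's formula when $|U|$ and $|c-1-U|$ are both at most $1/4$, and it is trivial otherwise. Apply the first bound and (6). ∎

### Smoothness in the parameter

**Lemma 11.** There are functions $M(x,X)\ge1$ and $\alpha'(x,X)$ such that $\mathbb M(M^4)\le C2^{d/2}$ and, for $|t|\le1/100$,
$$|\log(c_t/c_0)|\le C|t|M,\qquad|\log(c_t/c_0)+t\alpha'|\le Ct^2M^2.$$

*Proof.* Put $q_t=\pi\xi^\top e^{tA}\xi$, $q=q_0$, and
$$\mathcal D_s(g)=\int|\hat g|^2(e^q-1)e^{sq}\,d\xi .$$
By Plancherel, $\mathcal E_t(g)\ge\int|\hat g|^2(e^{q_t}-1)$. In particular $\mathcal D_0\le\mathcal E_0$.

Below, $\phi_x,\Pi_X,\Lambda$ refer to $t=0$. Define
$$f=(\phi_x-\Pi_X\phi_x)/\sqrt{c_0},\qquad M=1+\mathcal D_{1/16}(f).$$
Then $\mathcal E_0(f)=1$, $f|_X=0$ and $f(x)=\sqrt{c_0}$. Since $e^q\hat f$ is bounded, $f\in\mathcal H_t$.

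*Pointwise bounds.* Set
$$\alpha_t=\int|\hat f|^2(e^{q_t}-e^q),\qquad\beta_t=\int|\hat f|^2\frac{(e^{q_t}-e^q)^2}{e^{q_t}-1},\qquad\alpha'=\partial_t\alpha_t|_{t=0}.$$
We have $e^{-|t|}q\le q_t\le e^{|t|}q$, $|\partial_t^iq_t|\le q_t$, and $qe^q\le(1+q)(e^q-1)$. It follows that, for $i=1,2$,
$$|\partial_t^ie^{q_t}|\le C(e^q-1)(1+q)^2e^{0.011q},\qquad\frac{e^q-1}{e^{q_t}-1}\le Ce^{0.01q}.$$
Hence $|\alpha_t|\le C|t|M$ and $|\alpha_t-t\alpha'|+\beta_t\le Ct^2M$. By Cauchy–Schwarz,
$$|\mathcal E_t(f,g)-\mathcal E_0(f,g)|\le\sqrt{\beta_t\,\mathcal E_t(g)}\qquad(g\in\mathcal H_t).\tag{8}$$

By (4), $c_0/c_t$ is the minimum of $\mathcal E_t(f+h)$ over $h\in\mathcal H_t$ vanishing on $X\cup x$. For such $h$, (3) gives $\mathcal E_0(f,h)=0$. Since $\mathcal E_t(f)=1+\alpha_t$, (8) yields
$$1+\alpha_t-\beta_t\le c_0/c_t\le1+\alpha_t.\tag{9}$$
For the minimizer $g=f+h$, (8) also gives
$$1=\mathcal E_0(f,g)\le\big(\sqrt{1+\alpha_t}+\sqrt{\beta_t}\big)\sqrt{c_0/c_t}.$$
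So $y=c_0/c_t$ and $1/y$ are both at most $1+C|t|M$. This proves the first pointwise bound. The second follows from (9) and $|\log y-(y-1)|\le(y-1)(1-1/y)$.

*Moment bound.* As $\mathcal D_0(f)\le1$, Hölder's inequality gives $M^4\le8+8\mathcal D_{1/4}(f)$. Moreover,
$$n\,\mathbb M\mathcal D_{1/4}(f)\le2\int_W\mathcal D_{1/4}(\phi_x)\,dx+2E_0\int_W\mathcal D_{1/4}(\Pi_X\phi_x)\,dx.$$
Choose an $\mathcal E_0$-orthonormal basis $(g_i)$ of the range of $\Pi_X$ that diagonalizes $\mathcal D_{1/4}$. Cauchy–Schwarz gives $\mathcal D_{1/4}(g_i)^2\le\mathcal D_{1/2}(g_i)$. Therefore
$$\int_W\mathcal D_{1/4}(\Pi_X\phi_x)\,dx=\sum_i\mathcal D_{1/4}(g_i)\,\mathcal E_0(g_i,\Lambda g_i)\le\sum_i\mathcal D_{1/2}(g_i)+\operatorname{tr}\Lambda^2.$$
By (5), $E_0\sum_i\mathcal D_{1/2}(g_i)\le\int_W\mathcal D_{1/2}(\phi_x)\,dx$. To justify this, truncate $e^{q/2}$ so that the form is bounded on $\mathcal H_0$, and use monotone convergence.

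Finally, $\hat\phi_x=e^{-q}\big(e^{-2\pi ix\cdot\xi}+\widehat{\mathbf 1_W\phi_x}\big)$, so
$$\mathcal D_{1/4}(\phi_x)\le\mathcal D_{1/2}(\phi_x)\le2\int e^{-q/2}+2\int_W\phi_x^2\le2\cdot2^{d/2}+2.$$
Together with $\operatorname{tr}\Lambda^2\le n$, these estimates give $\mathbb M(M^4)\le C2^{d/2}$. ∎

### Proof of Proposition 9

Let $e_t=\log(c_t/c_0)-(F_t-F_0)$, with $F_t$ from Lemma 10. Lemmas 10 and 11 and (6) give
$$\mathbb M\min(|e_t|,1)\le C_jj^{-d/4},\qquad\mathbb Me_t^4\le C_j2^{d/2}.$$
Splitting at $|e_t|=1$ and using Cauchy–Schwarz, we get $\mathbb Me_t^2\le C_j2^{d/4}j^{-d/8}$. Fix $j$ to be a large absolute constant. Then, in $L^2(\mathbb M)$,
$$\|e_t\|_2\le C16^{-d},\qquad\|e_t-te'\|_2\le C2^{d/4}t^2,$$
where $e'=-\alpha'-F'$. The second bound comes from Lemma 11 and (7).

Taking $t=4^{-d}$ shows that $\|e'\|_2\le C2^{-d}$. Now use the first bound for $|t|\ge4^{-d}$ and the second for $|t|\le4^{-d}$. This gives
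$$\|e_t\|_2\le C|t|2^{-d}\qquad(|t|\le1/100).$$

Adding a point $x$ to $X$ changes the random variable in Proposition 9 by
$$\log(c_t/c_0)-\big(U_t^{(2)}-U_0^{(2)}\big)=e_t+\big(F_t-U_t^{(2)}\big)-\big(F_0-U_0^{(2)}\big).$$
The series $F_t-U_t^{(2)}$ has order $3$. By (7), the squared $L^2(\mathbb M)$ norm of this increment is at most $Cd^2t^26^{-d/2}$. Lemma 8 completes the proof. ∎

## 4. Proof of Theorem 1

The Poisson Poincaré inequality [LP, Theorem 18.7] states that $\operatorname{Var}F\le E\int_W(F(X\cup x)-F(X))^2dx$ under Poi. Apply it to $\sqrt p$:
$$d_{TV}(P_S,\mathrm{Poi})^2\le1-(E_{\rm Poi}\sqrt p)^2\le E_S\int_W(\sqrt c-1)^2dx\le n\,\mathbb A(c-1)^2.$$
Since $0\le c\le2$, we have $|c-1|\le|U|+\min(|c-1-U|,1)$. The variance of a determinantal linear statistic is at most its Poisson variance, so $n\,\mathbb A(U^{(2)})^2\le\iint K_S^4$. Lemma 10 with $j=36$, together with (6), now gives
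$$d_{TV}(P_S,\mathrm{Poi})^2\le2\iint K_S^4+Cn6^{-d/2}.$$
By the Riesz rearrangement inequality, $\iint K_S^4$ is at most the value of $N$ for the ball of volume $n$. Lemma 7 and $\kappa<\sqrt6$ prove the first claim.

For the second, $J(K_I^2)$ has mean $0$ under Poi and mean $-N$ under $P_I$. Its variance is $O(N)$ under both, by Lemma 6 and (1). Since $N\to\infty$, Chebyshev's inequality separates the two laws. ∎

## 5. A Gaussian approximation with relative error

The next lemma uses the method of cumulants (cf. [SS]). Let $\varphi_s$ be the $N(0,s^2I)$ density. The product $\zeta\cdot\zeta$ is complex bilinear.

**Lemma 12.** Fix $\gamma>0$ and an integer $a\ge2$. Let $Y$ be a random vector in $\mathbb R^D$, with $D\le d^2$, such that
$$\big|\operatorname{cum}_k(\zeta\cdot Y)-\mathbf 1_{k=2}\,\zeta\cdot\zeta\big|\le\big(k^4e^{-\gamma d}|\zeta|\big)^k\qquad(k\ge1,\ \zeta\in\mathbb C^D).\tag{10}$$
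Put $s=d^{-2a}$, $r=d^{5a}$, $m=2d^3r^2$ and $B=9d\sqrt m$. Then the following hold uniformly.

(i) $E[e^{\zeta\cdot Y};|Y|\le B]=(1+o(1))e^{\zeta\cdot\zeta/2}$ for $|\zeta|\le r$.

(ii) $E[\varphi_s(y-Y);|Y|\le B]=(1+o(1))\varphi_1(y)$ for $|y|\le3d^a$.

(iii) $Y$ can be coupled with a standard Gaussian $G$ so that $P(|Y-G|>d^{-a})\to0$.

*Proof.* Consider the entire function $\Phi(\zeta)=\exp\sum_{k\le2m}\operatorname{cum}_k(\zeta\cdot Y)/k!$. By (10), it equals $(1+o(1))e^{\zeta\cdot\zeta/2}$ for $|\zeta|\le2m$. Its homogeneous part of degree $k\le2m$ is $E(\zeta\cdot Y)^k/k!$.

Cauchy's estimate at radius $\sqrt k$, in each coordinate, gives $(E|Y|^k)^{1/k}\le3d\sqrt k$ for even $k\le2m$. In particular $P(|Y|>B)\le3^{-m}$.

(i) We pass from $\Phi(\zeta)$ to $E[e^{\zeta\cdot Y};|Y|\le B]$ in three steps.

- Dropping the terms of degree at least $m$ costs at most $2^{2-m}e^{2r^2}$, by Cauchy's estimate.
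- Restricting the remaining moments to $|Y|\le B$ costs at most $3^{-m/2}e^{3rd\sqrt{2m}}$, by Cauchy–Schwarz.
- Completing the exponential series costs at most $\sum_{k\ge m}(rB)^k/k!$.

Since $rB=o(m)$, each error is $O(e^{-m/2})=o(e^{-r^2/2})$. This proves (i).

(ii) Put $\sigma^2=1+s^2$ and $\zeta=y/\sigma^2+i\xi$. Fourier inversion on a shifted contour expresses the left side of (ii) as
$$(2\pi)^{-D}\int e^{-\zeta\cdot y+s^2\zeta\cdot\zeta/2}\,E[e^{\zeta\cdot Y};|Y|\le B]\,d\xi.$$
For $|\xi|\le r/2$, part (i) shows that the integrand is $(1+o(1))e^{-|y|^2/2\sigma^2-\sigma^2|\xi|^2/2}$. This region contributes $(1+o(1))\varphi_\sigma(y)$.

Elsewhere, part (i) at $\operatorname{Re}\zeta$ bounds the modulus of the integrand by $2e^{-|y|^2/2\sigma^2-s^2|\xi|^2/2}$. Relative to $\varphi_\sigma(y)$, this region contributes $O\big(s^{-D}P(|G|>sr/2)\big)=o(1)$. Finally, $\varphi_\sigma(y)\sim\varphi_1(y)$ because $s^2(D+|y|^2)\to0$.

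(iii) Let $G'$ be an independent standard Gaussian. By (ii), $d_{TV}(Y+sG',G)\to0$. Also $P(s|G'|>d^{-a})\to0$. ∎

## 6. Proof of Theorem 2

Put $\delta=\|H\|/\sqrt{\mathcal I}$, which is exponentially small in $d$ by (1). In this section, a subscript $t\in[0,1]$ refers to $P^{tH}$. Define $\omega$ by
$$K_1^2=w_*\big(1+2\pi z^\top Hz/\sqrt{\mathcal I}\big)+\omega,$$
and put $\bar K_t=K_t^{2-2/d}$.

We have $K_t=K_0^{1+O(\delta)}$ and $|z|^{2i}\le Cd^iK_t^{-1/d}$ for $i=1,2$. Taylor's formula and (1) then give
$$|w\,z^\top Az|\le Cd\|A\|\bar K_t,\qquad|K_{t'}^2-K_t^2|\le Cd\delta|t'-t|\bar K_t,\qquad|\omega|\le Cd^2\delta^2\bar K_t,\qquad\iint\bar K_t^2\le CN.\tag{11}$$
For traceless symmetric $A,A'$, averaging over spheres gives
$$2\pi^2\iint ww'\,(z^\top Az)(z^\top A'z)=[w,w']\operatorname{tr}(AA').\tag{12}$$

**Part (a).** We check (10) for $Y=T_w-\rho_wH$ under $P^H$. Let $A$ lie in the complexification of $\mathbb V$, and apply Lemma 6, (11) and (12) to $\operatorname{tr}(AY)$.

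- Its mean has modulus at most $\|A\|(\iint\omega^2)^{1/2}\le C\|A\|d^2\delta^2\sqrt N$.
- Its second cumulant differs from $\operatorname{tr}A^2$ by at most $Cd^2\|A\|^2n6^{-d/2}/[w,w]$.
- For $k\ge3$, its $k$th cumulant has modulus at most $\big(Ck^4d\|A\|\,[w,w]^{-1/6}\big)^k$. Here we used $n6^{-d/2}\le[w,w]$ and $k/2-1\ge k/6$.

By (1), these bounds imply (10). Lemma 12(iii) proves (a).

**Part (b).** Define the remainder
$$\mathcal R=\log(p_1/p_0)-\langle H,T\rangle+\|H\|^2/2.$$
We show that $\mathcal R\to0$ in $P^H$-probability, and then construct the kernels.

*Step 1: $\mathcal R$ concentrates under every $P^{tH}$.* Up to an additive constant,
$$\mathcal R=\log(p_1/p_0)+\tfrac12J(K_1^2-K_0^2)-\tfrac12J(\omega).$$
Apply Proposition 9 with base point $t$, once towards $0$ and once towards $1$. Apply Lemma 6 and (11) to $J(\omega)$. This gives
$$\sup_t\operatorname{Var}_t\mathcal R\le Cd^2\delta^2n6^{-d/2}+Cd^4\delta^4N\le\eta^2,\qquad\eta=e^{-\gamma d}.$$

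*Step 2: its mean hardly depends on $t$.* The same estimates give
$$\operatorname{Var}_t\log(p_{t'}/p_t)\le Cd^2\|H\|^2(t'-t)^2.$$
The density $p_t(X)$ is smooth in $t$. Fatou's lemma therefore gives $\operatorname{Var}_t(\partial_t\log p_t)\le Cd^2\|H\|^2$.

The score has mean zero. Indeed, for fixed $d$ and $W$, Hadamard's inequality bounds $|\partial_tp_t(X)|$ by $C_W^{k+1}k^{k/2}$ when $|X|=k$. This bound is Poisson integrable, so we may differentiate $E_{\rm Poi}\,p_t=1$. Integrating $E_t|\partial_t\log p_t|$ in $t$ now yields
$$d_{TV}(P^{tH},P^{t'H})\le Cd^{a+1}|t-t'|.$$

Divide $[0,1]$ into $O(d^{a+1})$ steps on which this distance is at most $1/2$. The event $\{|\mathcal R-E_t\mathcal R|\le3\eta\}$ has $P^{tH}$-probability at least $8/9$. So the events for consecutive grid points intersect, and consecutive means differ by at most $6\eta$.

Thus, with $\mu=E_0\mathcal R$, we have $\mathcal R-\mu\to0$ in probability under both $P^0$ and $P^H$.

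*Step 3: $\mu\to0$.* Apply Lemma 12(i) to $T$ under $P^0$, and to $T-H$ under $P^H$:
$$E_1[e^{-\mathcal R};\|T\|\le B]=E_0[e^{\langle H,T\rangle-\|H\|^2/2};\|T\|\le B]\to1,$$
$$E_0[e^{\mathcal R};\|T-H\|\le B]=E_1[e^{-\langle H,T-H\rangle-\|H\|^2/2};\|T-H\|\le B]\to1.$$
By (a), the events on the left have probability tending to one. Step 2 then gives $e^{-\mu}\le1+o(1)$ and $e^{\mu}\le1+o(1)$.

*Step 4: the kernels.* Let $f(y)=E_0[\varphi_s(y-T);\|T\|\le B]$, and define
$$\pi_y(dX)=f(y)^{-1}\,\mathbf 1_{\{\|T\|\le B\}}\,\varphi_s(y-T)\,P^0(dX).$$
This Markov kernel does not depend on $H$. Compare the two joint laws
$$\widetilde P(dX,dy)=P^H(dX)\,\varphi_s(y-T)\,dy,\qquad Q(dX,dy)=\varphi_1(y-H)\,dy\;\pi_y(dX).$$
Their density ratio is
$$\frac{dQ}{d\widetilde P}=\mathbf 1_{\{\|T\|\le B\}}\,\frac{\varphi_1(y)}{f(y)}\,e^{\langle H,y-T\rangle-\mathcal R}.$$
Under $\widetilde P$, we have $\|T\|\le B$ and $\|y\|\le3d^a$ with probability tending to one. Also $\langle H,y-T\rangle\to0$ in probability, because $s\|H\|\to0$. By Lemma 12(ii) and Steps 2–3, the ratio tends to $1$ in $\widetilde P$-probability.

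Hence $d_{TV}(\widetilde P,Q)\to0$. Taking the two marginals shows that the kernels $X\mapsto T+sG$ and $y\mapsto\pi_y$ have the required properties. ∎

## 7. Proof of Theorem 3

Since $\log S_{\lambda,u}=\frac d{d-1}\log(1+\lambda)(uu^\top-I/d)$, the spike corresponds to
$$H=\theta_d\sqrt{d/2}\,(uu^\top-I/d),\qquad\theta_d\to\theta.$$
Then $\sqrt{2/d}\,(H+G)$ is the traceless part of $\theta_duu^\top+Z/\sqrt d$, where $Z$ is a GOE matrix with off-diagonal variance $1$. Removing the trace shifts all eigenvalues by $O_P(1/d)$.

We use two known results on $\theta uu^\top+Z/\sqrt d$.

- Its spectral distribution, top eigenvalue and top eigenvector have the limits listed in (a), by Wigner's theorem and [BN].
- For $\theta<1$ and $u$ uniform on the sphere, the log-likelihood ratio converges under the null to $N(-\sigma_0^2/2,\sigma_0^2)$, where $\sigma_0^2=-\frac12\log(1-\theta^2)$ [JO].

(b) In the traceless Gaussian model with uniform $u$, the posterior given the observation $Y$ is proportional to $\exp(\theta_d\sqrt{d/2}\,u^\top Yu)$. Reflecting and exchanging coordinates in an eigenbasis of $Y$ shows that $E[uu^\top\mid Y]$ has the same eigenvectors as $Y$, in the same order. So the top eigenvector of $Y$ maximizes the expected squared overlap. Theorem 2(b) transfers this bound to the GDP.

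(a) The eigenvalue statements follow from Theorem 2(a) and Weyl's inequality. For $\theta>1$, the eigenvector statement follows from the Davis–Kahan theorem. For $\theta\le1$, it follows from (b) and rotation equivariance.

(c) By Theorem 2(b), we may work in the traceless Gaussian model. By rotation invariance, the optimal error there is $E_0\min(1,\mathrm{LR})$, where LR is the likelihood ratio for uniform $u$.

In the full Gaussian model the trace is $N(\theta,2)$, independent of the traceless part. Under the null, it contributes an independent $N(-\theta^2/4,\theta^2/2)$ term to the log-likelihood ratio. Dividing characteristic functions shows that, for $\theta<1$,
$$\log\mathrm{LR}\Rightarrow N(-\sigma^2/2,\sigma^2),\qquad\sigma^2=\sigma_0^2-\theta^2/2.$$
The error therefore tends to $\operatorname{erfc}(\sigma/\sqrt8)$, as claimed.

The Gaussian error is nonincreasing in $\theta$, since one can add noise and rescale. This justifies replacing $\theta_d$ by $\theta$. Letting $\theta\uparrow1$ also covers $\theta\ge1$. ∎

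## 8. Proof of Theorem 4

Let $D=\dim\mathbb V\sim d^2/2$. Then $\Delta\sim\sqrt{D/\mathcal I}$.

**Lower bound.** Give $H$ the prior $N(0,d\cdot\mathrm{Id})$ on $\mathbb V$. With probability tending to one, $\|H\|\le d^2$, and then $S=e^{H/\sqrt{\mathcal I}}\in\mathcal S_b$.

Given $H+G$, the posterior is Gaussian with covariance $\frac d{d+1}\mathrm{Id}$. By Anderson's inequality, every ball of radius $(1-\epsilon/2)\sqrt D$ has posterior mass $o(1)$. By Theorem 2(b), every estimator based on $X$ therefore has $\|\hat H-H\|>(1-\epsilon/2)\sqrt D$ with probability $1-o(1)$.

Given $\hat S$, let $\hat H$ be the projection of $\sqrt{\mathcal I}(\hat S-I)$ onto $\mathbb V$. Then $\|\hat H-H\|\le(1+o(1))\sqrt{\mathcal I}\,\ell(\hat S,S)+o(1)$, which proves the lower bound.

**The estimator.** Put $\hat J(g)=-J(g\mathbf 1_{\{|z|\le R\}}/v)$. For a positive definite matrix $V$, let
$$g_V(z)=(1,\,zz^\top)\,e^{-2\pi z^\top V^{-1}z}.$$
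For a scalar $m$ and a symmetric matrix $M$, let $\Xi(V;m,M)$ be the matrix
$$\big((4\pi M/m)^{-1}-V^{-1}\big)^{-1},$$
rescaled to have determinant one. Set $\Xi=I$ if this matrix is undefined or not positive definite. The estimator is
$$\hat S=\Xi\big(V_1;\hat J(g_{V_1})\big),\qquad\text{where }V_1=\Xi\big(I;\hat J(g_I)\big).$$
Gaussian integration shows that
$$\Xi\Big(V;\int g_VK_S^2\Big)=S\quad\text{for every }V.\tag{13}$$

**Linearization.** Here $n^{1/d}\to\infty$, so errors of size $C^d/n$ are $o(\Delta)$.

Suppose $g$ is even and $|g|\le C^de^{-\gamma|z|^2}$. Then $E\hat J(g)=\int_{|z|\le R}gK_S^2$. This differs from $\int gK_S^2$ by at most $C^d/n$, because $\log n=o(R^2)$. Also $\operatorname{Var}\hat J(g)\le C^d/n$. To see this, use (2), and keep only a spanning tree in each connected term in the proof of Lemma 6.

Put $Z(V)=\hat J(g_V)-\int g_VK_S^2$. The preceding bounds show that $Z(I)$, $Z(S)$ and $\nabla Z(S)$ are $O_P(C^d/\sqrt n)$. On matrices $V$ with spectrum in $[1/(2b),2b]$, the second derivatives of $g_V$ have a common envelope $C^de^{-\gamma|z|^2}$. A first-moment bound on the three terms of $J$ gives $\sup_V\|\nabla^2Z(V)\|=O_P(C^d)$ on this set.

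For these $V$ and $|\zeta|\le C^{-d}$, the map $(V,\zeta)\mapsto\Xi(V;\int g_VK_S^2+\zeta)$ has first and second derivatives bounded by $C^d$. By (13), it equals $S$ at $\zeta=0$. Taylor's formula now gives, in turn,
$$V_1=S+O_P(C^d/\sqrt n),\qquad Z(V_1)=Z(S)+O_P(C^d/n),\qquad\hat S=\Xi\big(S;\hat J(g_S)\big)+O_P(C^d/n).$$
Write $y=S^{-1/2}z$ and differentiate $\Xi$ in $(m,M)$. The result is
$$\tfrac14\sqrt{n2^{-d}}\,\big(S^{-1/2}\hat SS^{-1/2}-I\big)=Y+o_P(1),\qquad Y=4\pi\sqrt{2^dn}\;\hat J\Big(\big(yy^\top-\tfrac{|y|^2}dI\big)e^{-2\pi|y|^2}\Big),$$
with $EY=o(1)$.

**The linear term.** Let $\chi=n\mathbf 1_{\{|z|\le R\}}/v(z)$. By (2), $\chi\le Ce^{\pi|y|^2/d}$, and $\chi\to1$ in $L^2$ when $y\sim N(0,I/8\pi)$. In particular, $\langle A,Y\rangle=J(h)$ with
$$|h|\le Cd\|A\|(n2^{-d})^{-1/2}K_S^{2-2/d}.$$
Lemma 6 gives, uniformly in $A\in\mathbb V$,
$$\operatorname{Var}\langle A,Y\rangle=32\pi^2E\big[(y^\top Ay)^2\chi\big]+o(\|A\|^2)=(1+o(1))\|A\|^2.$$
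The last step uses $E(y^\top Ay)^4\le C\|A\|^4$.

The higher cumulant bounds of Lemma 6 show that $\operatorname{Cov}(Y)^{-1/2}(Y-EY)$ satisfies (10). By Lemma 12(iii), $\|Y\|/\sqrt D\to1$ in probability. Hence $\ell(\hat S,S)/\Delta\to1$. All estimates are uniform on $\mathcal S_b$. ∎
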